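# Exact Bounds on the Mott Transition in Bose-Bose Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattice bosons coupled to a bath formed by a second bosonic species. In the limit of large integer filling we prove that the bath can only increase coherence and only shrink the Mott lobes, and that it never does more than static screening would. These bounds hold in every dimension, at every hopping and for every stable coupling. If both species have large filling, they do not require the Bogoliubov approximation. In two or more dimensions we prove that the critical hopping falls monotonically to its statically screened value as the bath density grows. At arbitrary filling we bound the lobe width and find that variational polaron theory overestimates it at small hopping.

## Introduction

A bosonic environment acts on a many-body system in two opposing ways. It screens repulsion, which helps particles delocalize, and it attaches a cloud of excitations to each particle, which makes them heavier. Atomic mixtures in optical lattices [1,2] realize this competition when a superfluid species B serves as the bath for a species A near its Mott transition [3]. Monte Carlo simulations in two dimensions found smaller Mott lobes for particular parameters [4]. Benjamin and Demler [5] obtained the same trend from a variational polaron transformation combined with strong-coupling and Gutzwiller approximations. For fermionic baths, mean-field studies have found that screening favors superfluidity [6] and that retardation suppresses it [7]. A variational calculation cannot settle the sign of the effect, since a lobe boundary is a difference of energies.

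In this paper we determine the sign exactly at large filling, where A is described by quantum rotors. The mixture always lies between two single-species systems, one with the bare repulsion and one with the statically screened repulsion. Our tool is Ginibre's method of duplicated variables [8]. Its closest earlier uses are the Griffiths inequalities for rotors with instantaneous on-site repulsion [9], and the monotonicity of lattice Gaussian sums in their covariance matrix [10,11]. We extend these to continuous-time worldlines with an arbitrary retarded interaction. We then show that a dense bath attains the screened bound, and finally derive a bound valid at every filling.

## Mott-Superfluid Transition

Let A have hopping $t$, repulsion $U$ and integer filling $n\ge1$ on a periodic lattice of $N=L^d$ sites, with $L$ even and $z=2d$. Write $\nu_i=a_i^\dagger a_i-n$, $q=\sum_i\nu_i$ and $\nu_k=N^{-1/2}\sum_j\nu_je^{-ik\cdot R_j}$. Species B has hopping $t_b$, repulsion $U_b$ and condensate density $n_0$, and the interspecies coupling is $U_{ab}$. Bogoliubov theory gives the model of Ref. [5],

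$$H=H_t+\frac U2\sum_i\nu_i^2+\sum_{k\ne0}\left[\omega_k\alpha_k^\dagger\alpha_k+\gamma_k(\alpha_k^\dagger\nu_k+{\rm h.c.})\right]-\frac{g\,q^2}{2N}. \tag{1}$$

Here $H_t=-t\sum_{\langle ij\rangle}(a_i^\dagger a_j+{\rm h.c.})$ and

$$\lambda_k=2\sum_{r=1}^d(1-\cos k_r),\quad \epsilon_k=t_b\lambda_k,\quad \omega_k^2=\epsilon_k(\epsilon_k+2n_0U_b),\quad \gamma_k^2=\frac{n_0U_{ab}^2\epsilon_k}{\omega_k},\quad g=\frac{U_{ab}^2}{U_b}.$$

The last term of Eq. (1) is the response of the condensate at fixed chemical potential. Ref. [5] fixes the number of B particles and omits it, and the bounds of this section hold either way. We assume the stability condition $U>g$. The *bare* model has no bath. The *screened* model has no bath and has $U$ replaced by $U-g$.

Let $E_q$ be the lowest energy at charge $q$, and let the chemical potential enter as $-\mu q$. The Mott lobe is the set of $\mu$ for which doping gains no energy per site, that is, the zero set of

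$$w(\mu)=\liminf_{L\to\infty}\frac1N\max_q\,[\mu q-(E_q-E_0)]. \tag{2}$$

In the standard limit $n\to\infty$ at fixed $J=2nt$ [3], $\nu_i=-i\partial/\partial\theta_i$ takes all integer values and $H_t=-J\sum_{\langle ij\rangle}\cos(\theta_i-\theta_j)$. We work in this limit unless stated otherwise, and we evaluate correlations at $\mu=0$.

We expand $e^{-\beta H}$ in $H_t$ and integrate out the phonons exactly. A configuration is a periodic integer-valued path $\nu(\tau)$ with finitely many hops. Hop $a$ occurs at time $\tau_a$ on a bond $\langle ij\rangle$, has a sign $s_a=\pm1$, and changes $\nu$ by $s_ab_a$, where $b_a=\delta_i-\delta_j$. The weight of the path is

$$e^{-Q(\nu,\nu)/2}\prod_a\frac{J_a}{2}\,d\tau_a,\qquad Q(\nu,\nu)=\frac1\beta\sum_{k,\Omega}[U-K(k,\Omega)]\,|\nu_k(\Omega)|^2, \tag{3}$$

where $\Omega$ is a Matsubara frequency, $K(0,\Omega)=g$, and otherwise

$$K(k,\Omega)=\frac{2\gamma_k^2\omega_k}{\Omega^2+\omega_k^2}=\frac{U_{ab}^2}{U_b+(\Omega^2+\epsilon_k^2)/(2n_0\epsilon_k)}. \tag{4}$$

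Let $Z$ be the total weight and $Z_q$ the weight at charge $q$. Insertions of $e^{im_r\cdot\theta(\tau_r)}$, with integer vectors $m_r$, force additional jumps $m_r$. We call this collection of jumps a source $m$ and its total weight $Z[m]$. The correlation function is $G[m]=Z[m]/Z$. The symmetry $\nu\to-\nu$ gives $Z[m]=Z[-m]$ and $Z_q=Z_{-q}$.

We now allow $Q$ to be any bounded real quadratic form with $Q(\nu,\nu)\ge c\int|\nu|^2d\tau$ for some $c>0$, and we let the hopping depend on bond and time. For given hops, the sum over $\nu(0)$ is a shifted Gaussian sum bounded independently of the hops, so all sums below converge absolutely. Our basic inequality is the following.

*If two systems have $Q\le Q'$ as quadratic forms and $J\ge J'\ge0$ on every bond, then*

$$G[m]\ge G'[m],\qquad \frac{Z_q}{Z_0}\ge\frac{Z'_q}{Z'_0},\qquad \langle X^2\rangle\ge\langle X^2\rangle' \tag{5}$$

*for every source, every charge, and every real quantity $X$ linear in $\nu(0)$ and the signs of the hops.*

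To prove this, take a path $\nu$ of the first system and a path $\nu'$ of the second, with the source $m$ or $-m$ placed in exactly one of them. Set $\nu_\pm=\nu\pm\nu'$. Let $\sigma$ be the merged list of bonds and times of all hops, without their signs.

At hop $a$, $\nu_\pm$ jumps by $s_a^\pm b_a$. The hop belongs to the first system if $s_a^+s_a^-=1$ and to the second if $s_a^+s_a^-=-1$. Likewise $\nu_\pm$ carries the source $s_0^\pm m$, and $s_0^+s_0^-$ tells which system contains it.

The only constraint linking $\nu_+$ to $\nu_-$ is that their initial values have the same parities $p\in\{0,1\}^N$, since this congruence is preserved by every jump. Hence $\nu_+$ and $\nu_-$ range independently over the same set $\mathcal C(\sigma,p)$. It consists of the periodic paths with initial parity $p$, hops of either sign at $\sigma$, and source $\pm m$. Writing $h(\nu)=e^{-(Q+Q')(\nu,\nu)/8}$, we obtain

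$$2\left(Z[m]Z'-ZZ'[m]\right)=\int d\sigma\sum_p\sum_{\nu_\pm\in\mathcal C(\sigma,p)}s_0^+s_0^-\,h(\nu_+)h(\nu_-)\,e^{(Q'-Q)(\nu_+,\nu_-)/4}\prod_a\frac{J_a+J_a'+(J_a-J_a')s_a^+s_a^-}{4}. \tag{6}$$

View the summand as a matrix with indices $\nu_+$ and $\nu_-$. The factors $s_0^+s_0^-$ and $h(\nu_+)h(\nu_-)$ are positive semidefinite, and so is each hopping factor because $J_a\ge J_a'$. The matrix $(Q'-Q)(\nu_+,\nu_-)$ is positive semidefinite by assumption. Entrywise products preserve this property, by the Schur product theorem, and therefore so does the entrywise exponential. The entries of a positive semidefinite matrix have a nonnegative sum. Thus every pair $(\sigma,p)$ contributes a nonnegative amount to Eq. (6), which proves the first inequality.

For the second, we drop the source and require $\nu_\pm$ to have charge $s_0^\pm q$. The left side becomes $2(Z_qZ_0'-Z_0Z_q')$. For the third, we drop the source and replace $s_0^+s_0^-$ by $X(\nu_+)X(\nu_-)=X(\nu)^2-X(\nu')^2$. The left side becomes $ZZ'(\langle X^2\rangle-\langle X^2\rangle')$. In both cases the summand remains positive semidefinite, and Eq. (5) is proved.

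Equation (4) shows that $0\le K\le g$. At every temperature and lattice size we therefore have

$$G^{\rm bare}[m]\le G[m]\le G^{\rm scr}[m]. \tag{7}$$

Taking $X$ to be a winding number or the total charge gives the same ordering for the superfluid stiffness [12] and the compressibility. Letting $\beta\to\infty$ in the second inequality of Eq. (5) gives

$$(E_q-E_0)^{\rm scr}\le E_q-E_0\le(E_q-E_0)^{\rm bare},$$

and hence

$$\text{screened lobe}\ \subseteq\ \text{lobe of the mixture}\ \subseteq\ \text{bare lobe}. \tag{8}$$

Define the condensate fraction $f_c=\liminf_LN^{-2}\sum_{ij}\langle\cos(\theta_i-\theta_j)\rangle$, and let $J_c$ be the infimum of the $J$ for which $f_c>0$ in the ground state. The bare model has $J_c=c_dU$ by dimensional analysis. The constant $c_d$ is positive because ground-state correlations decay exponentially at small hopping [13]. It is finite for $d\ge2$ by the infrared bound used below. Equation (7) gives

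$$c_d(U-g)\le J_c\le c_dU. \tag{9}$$

Moreover, $K$ increases with $n_0$ and $|U_{ab}|$ and decreases with $U_b$. Raising $n_0$ or $|U_{ab}|$, or lowering $U_b$, can therefore only increase coherence, lower $J_c$ and shrink the lobes. Retardation can cancel part of the gain from screening, but it never reverses the sign. Equations (7)–(9) use only $0\le K\le g<U$, so they apply to any harmonic bath coupled to the density.

## Phonons versus an Interacting Bath

Now let B also have large integer filling, and keep its interactions exactly:

$$H=\sum_i\left[\frac U2\nu_i^2+U_{ab}\nu_i\nu_i^b+\frac{U_b}2(\nu_i^b)^2\right]-\sum_{\langle ij\rangle}\left[J\cos(\theta_i-\theta_j)+J_b\cos(\theta_i^b-\theta_j^b)\right]. \tag{10}$$

This is a system of the form (3) with $2N$ rotors, and the proof of Eq. (5) applies with $q$ the charge of A. For $0<\delta<U-g$,

$$\begin{pmatrix}U-g-\delta&0\\0&U_b\delta/(g+\delta)\end{pmatrix}\le\begin{pmatrix}U&U_{ab}\\U_{ab}&U_b\end{pmatrix}\le\begin{pmatrix}U+\delta&0\\0&U_b+U_{ab}^2/\delta\end{pmatrix},$$

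because both differences have positive trace and zero determinant. In the two outer systems the species decouple, so B drops out of every property of A.

Applying Eq. (5) and letting $\delta\to0$ at fixed $N$ and $\beta$ shows that Eqs. (7)–(9) hold for the model (10). This is true for either sign of $U_{ab}$, and whether B is superfluid, insulating or critical. Equation (5) also shows that the coherence of A increases with $J_b$.

## Retarded versus Static Screening

We return to Eq. (1) and show that the screened bounds are attained as $n_0\to\infty$. Put

$$\tilde U_b=U_b+zt_b/n_0,\qquad \tilde g=U_{ab}^2/\tilde U_b,\qquad \tilde\omega_k^2=2n_0\tilde U_b\epsilon_k.$$

Since $\epsilon_k\le2zt_b$, we have $K\ge\tilde K$, where $\tilde K=\tilde g\tilde\omega_k^2/(\Omega^2+\tilde\omega_k^2)$ for $k\neq0$ and $\tilde K(0,\Omega)=\tilde g\,\delta_{\Omega,0}$. We call $\tilde K$ the acoustic bath. By Eq. (5), any order it produces is also present with the Bogoliubov bath. For equal-time observables $q$ is constant along every path, and the acoustic bath is Eq. (1) with $\omega_k,\gamma_k^2,g$ replaced by $\tilde\omega_k,\tilde g\tilde\omega_k/2,\tilde g$.

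For either bath, and at any filling, completing the square gives

$$H=H^{\rm scr}+\sum_{k\neq0}\omega_k\tilde\alpha_k^\dagger\tilde\alpha_k+\frac12\sum_k[g-K(k,0)]\,|\nu_k|^2\ \ge\ H^{\rm scr}, \tag{11}$$

with $\tilde\alpha_k=\alpha_k+\gamma_k\nu_k/\omega_k$. For an upper bound, we dress a state $\psi$ of A with the coherent states annihilated by the $\tilde\alpha_k$. This is the polaron transformation [5,14]. It multiplies the hopping energy by $e^{-\Sigma}$, where

$$\Sigma=\frac1N\sum_{k\ne0}\frac{K(k,0)\lambda_k}{2z\omega_k}\le\frac{g}{\sqrt{8zn_0U_bt_b}}.$$

The inequality uses $\omega_k^2\ge2n_0U_bt_b\lambda_k$ and the fact that $\lambda_k$ averages to $z$. The dressed state has

$$\langle H\rangle\le\langle H^{\rm scr}\rangle_\psi+\Sigma\,|\langle H_t\rangle_\psi|+\frac{g-\tilde g}2\sum_i\langle\nu_i^2\rangle_\psi. \tag{12}$$

Take for $\psi$ the ground state of $H^{\rm scr}$ at $q=0$, or that of $H^{\rm scr}-\mu q$. Its energy is at most zero, as the trial state $\nu=0$ shows. The hopping is bounded by $zt\sum_i(n+\nu_i)$, or by $zJN/2$ for rotors, so both $\sum_i\langle\nu_i^2\rangle$ and $\langle H_t\rangle$ are $O(N)$. Therefore

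$$w(\mu)=w^{\rm scr}(\mu)+O(n_0^{-1/2}) \tag{13}$$

at every filling. Any $\mu$ outside the screened lobe is thus outside the lobe of the mixture once the bath is dense enough. Together with Eq. (8), this shows that the rotor lobes decrease exactly to the screened lobe.

To locate the onset of long-range order we need an infrared bound. Give each site an oscillator $(\varphi_i,p_i)$ and consider

$$\sum_i\left[\frac U2\nu_i^2+U_{ab}\nu_ip_i+\frac{\tilde U_b}2p_i^2+\frac\kappa2\varphi_i^2\right]+\sum_{\langle ij\rangle}\left[\frac J2|e^{i\theta_i}-e^{i\theta_j}|^2+n_0t_b(\varphi_i-\varphi_j)^2\right].$$

Integrating out the oscillators gives a kernel that tends to $\tilde K$ as $\kappa\to0$. Because $U\tilde U_b>U_{ab}^2$, the single-site term generates a positive path measure in $(\theta,\varphi)$.

Gaussian domination [15] applies to identical single-site measures on an even periodic lattice, coupled by squared nearest-neighbor differences. It bounds the static susceptibility of a field with coupling $J/2$ by $1/(J\lambda_k)$. For $C_k=N^{-1/2}\sum_je^{-ik\cdot R_j}\cos\theta_j$ and $k\ne0$, this gives

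$$\chi_k=\int_0^\beta\langle C_k^\dagger(\tau)C_k\rangle\,d\tau\le\frac1{J\lambda_k}. \tag{14}$$

The double commutator is $\langle[C_k^\dagger,[H,C_k]]\rangle=U/2$. The spectral representation, the Cauchy–Schwarz inequality and $\coth x\le1+1/x$ then give $\langle C_k^\dagger C_k\rangle\le\frac12\sqrt{\chi_kU/2}+\chi_k/\beta$, as in Ref. [16]. These bounds are uniform in $\kappa$. Letting $\kappa\to0$ and then $\beta\to\infty$, the Fourier transform of $\langle\cos(\theta_i-\theta_j)\rangle$ obeys

$$0\le\hat G(k)\le\sqrt{U/(2J\lambda_k)},\qquad k\ne0. \tag{15}$$

For $d\ge3$, Eq. (14) already yields an explicit result. Let $G(\tau)$ be the on-site phase correlation with the acoustic bath. At $J=0$ and zero temperature a single path contributes, with action

$$\frac{U\tau}2-\frac{\tilde g}{2N}\sum_{k\ne0}\left[\tau-\frac{1-e^{-\tilde\omega_k\tau}}{\tilde\omega_k}\right].$$

By Eq. (5), for any $J$ we have $G(\tau)\ge e^{-\Gamma-(U-\tilde g)\tau/2}$ as $L\to\infty$, where

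$$\Gamma=\frac{\tilde g}2\int\frac{d^dk}{(2\pi)^d}\frac1{\tilde\omega_k}.$$

On the other hand, we may sum Eq. (14) over $k\ne0$ and bound the $k=0$ term by its equal-time value. This gives $\int_0^{\tau_0}G\,d\tau\le\tau_0f_c+I_d/J$ for every $\tau_0$, where $I_d=\int d^dk\,(2\pi)^{-d}\lambda_k^{-1}$. If $f_c=0$, letting $\tau_0\to\infty$ gives $2e^{-\Gamma}/(U-\tilde g)\le I_d/J$. Hence

$$c_d(U-g)\le J_c\le\tfrac12I_d\,(U-\tilde g)\,e^{\Gamma},\qquad I_3=0.2527\ldots \tag{16}$$

The upper bound contains the two ingredients of polaron theory, a reduced repulsion and an exponential dressing factor, but it is rigorous.

We now prove the sharp statement

$$\lim_{n_0\to\infty}J_c=\left(1-\frac{U_{ab}^2}{UU_b}\right)J_c^{\rm bare}\qquad(d\ge2). \tag{17}$$

Fix $J>c_d(U-g)$, so that $f_c^{\rm scr}>0$. Since $f_c$ increases with $J$, it suffices to treat those $J$ at which the ground-state energy per site of the screened model is differentiable. By concavity this excludes only countably many values.

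Let $\Psi_R$ be the average of $e^{i\theta_j}$ over a block of side $R$, and let $\phi_R(k)$ be the average of $e^{ik\cdot R_j}$ over that block. Then

$$\langle|\Psi_R|^2\rangle=\frac1N\sum_k|\phi_R(k)|^2\hat G(k).$$

In the screened model the $k=0$ term shows that this is at least $f_c^{\rm scr}$ as $L\to\infty$. With the acoustic bath, Eq. (15) bounds the terms with $k\ne0$ by

$$\int\frac{d^dk}{(2\pi)^d}\,|\phi_R(k)|^2\sqrt{\frac U{2J\lambda_k}}.$$

For $d\ge2$ this vanishes as $R\to\infty$, independently of $n_0$. Given $\eta>0$, we choose $R$ to make it smaller than $\eta$.

Next we switch off all hopping outside a cube of side $\ell$ centered on the block. We show below that in the screened model this changes fixed correlations arbitrarily little when $\ell$ and $L$ are large. We can therefore fix $\ell$ so that $\langle|\Psi_R|^2\rangle\ge f_c^{\rm scr}-\eta$ in the screened cube.

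That system has a unique ground state by the Perron–Frobenius theorem, with $\nu=0$ outside the cube and a gap independent of $L$. By Eqs. (11) and (12), adding the acoustic bath leaves $\langle H^{\rm scr}\rangle$ within $O(n_0^{-1/2})$ of its minimum, uniformly in $L$. For large $n_0$ the bath therefore changes $\langle|\Psi_R|^2\rangle$ by less than $\eta$. Restoring the outside hopping can only increase it, by Eq. (5). It follows that $f_c\ge f_c^{\rm scr}-3\eta$. With Eq. (7), this gives $f_c\to f_c^{\rm scr}>0$, and Eq. (17) follows.

It remains to justify switching off the hopping, for which we adapt an argument of Lebowitz and of Messager, Miracle-Solé and Pfister [17]. Let primes refer to the screened cube and unprimed averages to the screened periodic lattice. Define

$$D(m)=\langle\cos m\cdot\theta\rangle-\langle\cos m\cdot\theta\rangle',$$

which is nonnegative by Eq. (5). We claim that $D(\delta_i-\delta_j)\to0$ as $L>\ell\to\infty$.

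First let $b$ be a bond vector. The energies per site of the periodic lattice and of the cube converge to the same concave function of $J$, so their derivatives converge to the same value at the chosen $J$. Bond correlations in the cube increase with the cube. They therefore have a limit independent of the bond, which is also the limit of their average over the cube. Hence $D(b)\to0$.

Now suppose that $D(m)\to0$. Put $\mathcal A=\cos m\cdot\theta(0)$ and $\mathcal B=\int_0^{\tau_0}\cos b\cdot\theta(\tau)\,d\tau$. In the product of the two ensembles, define

$$F(u)=\left\langle(\mathcal A-\mathcal A')\,e^{u(\mathcal B+\mathcal B')}\right\rangle.$$

The exponential raises the hopping on $b$ to $J+u$ in both systems during $[0,\tau_0]$. Each $\sigma$ contributes nonnegatively to Eq. (6), so $F(u)=\sum_ry_r(1+u/J)^r$ with $y_r\ge0$. Positivity of the path measure in $\theta$ gives $F(3J)\le2e^{6J\tau_0}$. Using $r^2\le4^r$ and the Cauchy–Schwarz inequality,

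$$J^2F'(0)^2\le F(0)F(3J)\le2e^{6J\tau_0}D(m)\to0.$$

Explicitly,

$$F'(0)=\langle\mathcal{AB}\rangle-\langle\mathcal{AB}\rangle'+\langle\mathcal A\rangle\langle\mathcal B\rangle'-\langle\mathcal A\rangle'\langle\mathcal B\rangle.$$

The last two terms cancel in the limit, so $\langle\mathcal{AB}\rangle-\langle\mathcal{AB}\rangle'\to0$.

In either ground state $\psi$, the inequality $(1-e^{-x})^2\le x$ gives $\|(1-e^{-\tau(H-E)})\cos(b\cdot\theta)\psi\|^2\le U\tau$. We may therefore divide by $\tau_0$ and let $\tau_0\to0$, obtaining $D(m+b)+D(m-b)\to0$. Both terms are nonnegative, so each tends to zero. Induction along a lattice path from $i$ to $j$ proves the claim and completes the proof of Eq. (17).

## Finite Filling

The symmetry $\nu\to-\nu$ is absent at finite $n$, but Eq. (11) still constrains the lobe. For a bond $\langle ij\rangle$, introduce the spin with $S_x=(a_i^\dagger a_j+{\rm h.c.})/2$, $S_z=(\nu_i-\nu_j)/2$ and length $S=n+(\nu_i+\nu_j)/2$. Let a bar denote the expectation in a state with $q=0$, averaged over the lattice. Set $v^2=\overline{\nu_i^2}$ and $y=\overline{(S-n)^2}$. The uncertainty relation gives

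$$\overline{S_x}^{\,2}\le4\,\overline{S_z^2}\;\overline{S_y^2}\le4(v^2-y)\,[n(n+1)+y].$$

For $v^2\le n(n+1)$ this implies $\overline{S_x}\le2v\sqrt{n(n+1)}$. For larger $v$ the same bound follows from $\overline{S_x}\le n$. Thus

$$\frac{E_0}N\ge\min_v\left[\frac{U-g}2v^2-2ztv\sqrt{n(n+1)}\right]=-\frac{2z^2t^2n(n+1)}{U-g}.$$

The Fock states with $\nu_i=\pm1$ on all sites and no phonons give $E_{\pm N}\le(U-g)N/2$. By Eq. (2), for every filling, hopping and bath density, the lobe lies inside

$$|\mu|\le\frac{U-g}2+\frac{2z^2t^2n(n+1)}{U-g}. \tag{18}$$

At $t=0$ this is exact, since Eq. (11) gives $E_q\ge(U-g)|q|/2$. The strong-coupling expansion gives the bare lobe a width $U-z(2n+1)t+O(t^2)$ [18], so at small $t$ the bath reduces the width by at least nearly $g$.

The variational calculation of Ref. [5] gives instead the $t=0$ width

$$U-\frac1N\sum_{k\ne0}K(k,0)(2f_k-f_k^2).$$

This exceeds $U-g$ for every choice of the variational parameters $f_k$. The reason is that Ref. [5] tests the insulator against one particle or hole, whereas the induced attraction favors a collective jump in density. First-order Mott transitions are known in other regimes of two-component models [19].

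Fixing the number of B particles does not remove the discrepancy. At $t=0$, a droplet of added particles of side $1\ll\ell\ll L$ again costs $(U-g)/2$ per particle. The correction matters when $g\gg z(2n+1)t$. Equation (18) is not informative for the simulations compared in Ref. [5], which have $g=10t$.

## Summary and Conclusion

We proved that at large filling the competition between screening and polaron dressing always has the same outcome. Coherence, stiffness, compressibility, Mott lobes and the critical hopping of the mixture all lie between their bare and statically screened values. This holds for any stable harmonic bath and for a fully interacting second species of rotors. For the Bogoliubov bath the effect is monotonic in bath density and coupling. A dense bath attains the screened value, so in $d\ge2$ every nonzero coupling strictly lowers the critical hopping once the bath is dense enough.

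We have not proved that the critical hopping decreases strictly for an arbitrarily dilute bath. At finite filling our results are limited to Eqs. (13) and (18), and a comparison valid up to the tip of the $n=1$ lobe remains open.
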